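\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oneop}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct construction of infinite index extensions\\ of local nets}
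\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extensions of a local net of von Neumann algebras can be encoded in its superselection sectors. Del Vecchio and Giorgetti \cite{DeGi18} showed that a unital generalized Q-system of intertwiners determines a discrete extension, of possibly infinite Jones index. We give a short elementary proof, which does not need unitality, by writing the extension down on the vacuum Hilbert space of the original net. One implication in their statement has to be corrected: we show by an example that the stated commutativity condition does not always make the extension local. We give an exact criterion for locality, and we prove the original criterion whenever the relative commutants are finite-dimensional or central. This covers all irreducible and all finite index extensions.
\end{abstract}

%%%
\section{Introduction}
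%%%

A Quantum Field Theory (QFT) is often best understood as an \emph{extension} of a smaller one. Charged fields extend the gauge invariant observables \cite{DoRo90}, and the theories on the two sides of a phase boundary extend a common subtheory \cite{BKLR16}. In the algebraic approach \cite{Haa96}, an extension is an inclusion $\{\A\subset\B\}$ of nets of von Neumann algebras, and one would like to build $\{\B\}$ out of data belonging to $\{\A\}$.

For finite Jones index this was achieved by Longo and Rehren \cite[Thm.~4.9]{LoRe95}, the data being a Q-system \cite{Lon94} of Doplicher-Haag-Roberts (DHR) endomorphisms. For a single inclusion of infinite index, Fidaleo and Isola \cite{FiIs99} replaced the comultiplication of the Q-system by a Pimsner-Popa basis $\{m_i\}$. Del Vecchio and Giorgetti combined the two approaches. Their main theorem \cite[Thm.~6.8]{DeGi18} states that a unital \emph{generalized net Q-system of intertwiners} $(\theta,w,\{m_i\})$ gives a relatively local, discrete, standard inclusion $\{\A\subset\B\}$ with a normal faithful standard conditional expectation. It also states that $\{\B\}$ is local if and only if
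\begin{equation}\label{eq:comm}
\theta(\eps)\,m_im_j=m_jm_i\quad\text{for all }i,j,
\end{equation}
where $\eps=\eps_{\theta,\theta}$ is the DHR braiding.

Two proofs are given in \cite{DeGi18}. Both start from the reconstruction theorem of \cite{FiIs99} and use modular conjugations to enlarge one local algebra. The first then extends a GNS representation to the whole net by means of Pimsner-Popa expansions, and compares it with a further GNS representation for each region. The second glues partially defined nets in an inductive limit.

In this article we avoid all of these steps. We keep the vacuum Hilbert space of $\{\A\}$, let the observables act on it through $\theta$, and set
$$\B(\O)=\big\langle\theta(\A(\O)),\{\theta(u_\O)m_i\}\big\rangle,\qquad \Omega=w\Omega_0,\qquad E=\theta(w^*\cdot w),$$
where $u_\O$ transports $\theta$ to the region $\O$. Since $\Omega$ and $E$ do not depend on the region, nothing has to be glued. In Section \ref{sec:construction} each required property is checked in a few lines, using only the definitions recalled in Section \ref{sec:nets}.

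The ingredients of these formulas are known. For one region in which $\theta$ is localized, the algebra and the expectation above are those of \cite{Lon94}, \cite{FiIs99}, and they are an intermediate step in \cite{DeGi18}. The choice of Hilbert space is suggested by \cite[Prop.~3.4]{LoRe95}, according to which the vacuum representation of an extension restricts to $\theta$. Closest in spirit are the constructions of Gui \cite{Gui21}, \cite[Thm.~2.6]{Gui22} for finite index and of Xu \cite{Xu26} for infinite index, who also define the extension directly on the module underlying an algebra object. They treat M\"obius covariant nets on the circle and rely on the theory of categorical extensions, which is built on Connes fusion. The data in \cite{Xu26} consist of compatible left and right multiplications on a direct sum of dualizable modules. Here we need no Connes fusion, right multiplications, conjugate sectors or covariance, and the spacetime dimension is arbitrary.

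The locality criterion cannot be proved exactly as stated, because \emph{the sufficiency of \eqref{eq:comm} is false in general}. Equation \eqref{eq:comm} says that space-like separated charged fields commute, and this is what is verified in \cite{DeGi18}. Locality requires them to commute with each other's adjoints as well (in \cite{Gui22}, \cite{Xu26} the axioms include such adjoint relations). Theorem \ref{thm:main} contains every other assertion of \cite[Thm.~6.8]{DeGi18} in full generality, together with the corrected criterion. In Section \ref{sec:irreducible} we show that \eqref{eq:comm} alone does suffice if the relative commutants are finite-dimensional or central. In Section \ref{sec:example} we construct, over every net $\{\A\}$, a unital system which satisfies \eqref{eq:comm} and has a non-local extension. These two sections are not used in the proof of Theorem \ref{thm:main}.

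We write $\langle S\rangle$ for the von Neumann algebra generated by a set $S$ of operators. Statements of \cite{DeGi18} are numbered as in the arXiv version.

%%%
\section{Local nets and generalized Q-systems of intertwiners}\label{sec:nets}
%%%

The setting is that of \cite[Sec.~6]{DeGi18}. Let $\K$ be a directed set of bounded regions, such as the open intervals of the line or the double cones of Minkowski space, and let $\O'$ denote the causal complement of $\O$. We fix an isotonous net $\{\A\}=\{\O\in\K\mapsto\A(\O)\}$ of infinite factors on a separable Hilbert space $\Hilb_0$, and a unit vector $\Omega_0$ which is cyclic and separating for every $\A(\O)$. We assume \textbf{Haag duality}, $\A(\O')'=\A(\O)$, where $\A(\O')$ is generated by the algebras of the regions contained in $\O'$. In particular $\{\A\}$ is local. The quasilocal $C^*$-algebra is denoted by $\A$.

A unital endomorphism $\rho$ of $\A$ is \emph{localized} in $\O$ if it fixes $\A(\O')$ pointwise. It is a \textbf{DHR endomorphism} if for every $\O\in\K$ there is a unitary $u\in\A$, called a \emph{transporter} to $\O$, such that $\Ad_u\circ\rho$ is localized in $\O$. We write $t\in\Hom(\rho,\sigma)$ if $t\rho(a)=\sigma(a)t$ for all $a\in\A$. Recall from \cite{DHR71}, \cite{FRS89} that DHR endomorphisms are normal and injective on the local algebras. If $\rho,\sigma$ are localized in $\O$, Haag duality gives
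$$\rho(\A(\O))\subset\A(\O),\qquad \Hom(\rho,\sigma)\subset\A(\O).$$
The \textbf{braiding} of a DHR endomorphism $\theta$ with itself is
\begin{equation}\label{eq:braiding}
\eps=\theta(u^*)\,v^*u\,\theta(v),
\end{equation}
where $u,v$ are transporters of $\theta$ to mutually space-like regions $\O_1,\O_2$. In low dimensions, such a pair will always be labelled according to a fixed left/right convention. Then $\eps$ depends neither on the pair nor on the transporters.

\begin{definition}\label{def:Q}\cite[Def.~6.4, 5.8]{DeGi18}.
Let $\theta$ be a DHR endomorphism localized in $\O_0\in\K$, let $w\in\Hom(\id,\theta)$ be an isometry, and let $m_i\in\Hom(\theta,\theta^2)$, $i\in I$. The triple $(\theta,w,\{m_i\})$ is a \textbf{generalized net Q-system of intertwiners} if
\begin{itemize}
\item[$(i)$] the operators $p_i:=m_i^*ww^*m_i$ are pairwise orthogonal projections with strong sum $\oneop$;
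\item[$(ii)$] for each $\O\supset\O_0$, the map $b\mapsto bw$ is injective on $\langle\theta(\A(\O)),\{m_i\}\rangle$.
\end{itemize}
It is \textbf{unital} if moreover each $w^*m_i$ is a projection, and there is a label $0\in I$ with $m_0=\theta(w)$ and $\theta(w^*)m_i=\delta_{i,0}\oneop$ for all $i$.
\end{definition}

Let $\N\subset\M$ be von Neumann algebras with a normal faithful conditional expectation $E$, and let $\Omega$ be a cyclic and separating vector for $\M$ whose state is $E$-invariant. The Jones projection $e$ is the projection onto $\overline{\N\Omega}$, and $\M_1:=\langle\M,e\rangle$. The operator-valued weight $\hat E$ from $\M_1$ to $\M$ dual to $E$ is normalized by $\hat E(e)=\oneop$ \cite[Lem.~3.1]{Kos86}, so that
\begin{equation}\label{eq:dualweight}
\hat E(x^*ex)=x^*x,\qquad x\in\M.
\end{equation}

\begin{definition}\cite{ILP98}, \cite[Def.~5.1]{DeGi18}.
The inclusion $\N\subset\M$ is \textbf{discrete} if $\hat E$ is semifinite on $\N'\cap\M_1$, i.e., if the elements $x\in\N'\cap\M_1$ with $\hat E(x^*x)$ bounded are ultraweakly dense in $\N'\cap\M_1$.
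\end{definition}

\begin{definition}\cite{LoRe95}, \cite[Def.~6.7]{DeGi18}.
An \textbf{inclusion of nets} $\{\A\subset\B\}$ is a pair of isotonous nets on one Hilbert space with $\A(\O)\subset\B(\O)$ for all $\O$. It is \emph{relatively local} if $\B(\O)$ commutes with $\A(\O')$, and \emph{discrete} if each $\A(\O)\subset\B(\O)$ is. It is \emph{standard} if there is a unit vector $\Omega$, cyclic and separating for each $\B(\O)$, such that $\overline{\A(\O)\Omega}$ does not depend on $\O$. A \emph{standard conditional expectation} is a family of conditional expectations $\B(\O)\to\A(\O)$ which are compatible with restriction to smaller regions and preserve the state $\omega=(\Omega|\cdot\,\Omega)$.
\end{definition}

%%%
\section{Construction of extensions on the vacuum Hilbert space}\label{sec:construction}
%%%

Let $(\theta,w,\{m_i\})$ be as in Definition \ref{def:Q}. For each $\O\in\K$ choose a transporter $u_\O$ of $\theta$ to $\O$, and put $\theta_\O:=\Ad_{u_\O}\circ\,\theta$. On $\Hilb_0$ we define the \textbf{charged fields} and the local algebras
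\begin{equation}\label{eq:defB}
\psi_i^\O:=\theta(u_\O)m_i,\qquad \B(\O):=\big\langle\theta(\A(\O)),\{\psi_i^\O\}_{i\in I}\big\rangle,
\end{equation}
and we put $\Omega:=w\Omega_0$. The net $\{\A\}$ is embedded in $\{\B\}$ by $\theta$.

\begin{theorem}\label{thm:main}
Let $(\theta,w,\{m_i\})$ be a generalized net Q-system of intertwiners, unital or not. Then $\{\B\}$ is an isotonous net, independent of the choice of transporters. The inclusion $\{\theta(\A)\subset\B\}$ is relatively local, discrete, and standard with respect to $\Omega$, and $E(b):=\theta(w^*bw)$ is a normal faithful standard conditional expectation. The net $\{\B\}$ is local if and only if \eqref{eq:comm} holds together with
\begin{equation}\label{eq:adjcomm}
m_j^*\,\theta(\eps)\,m_i=m_im_j^*\quad\text{for all }i,j.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\O\in\K$, and write $\psi_i:=\psi_i^\O$ and $e:=ww^*$. The intertwining properties of $m_i$ and $w$ show that $e$ and $w^*m_i$ commute with $\theta(\A)$. Hence so does $p_i$, and
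\begin{equation}\label{eq:fields}
\psi_i\,\theta(a)=\theta(\theta_\O(a))\,\psi_i\quad(a\in\A),\qquad\quad \psi_i^*e\,\psi_i=p_i.
\end{equation}

\emph{Isotony.} If $\O\subset\tilde\O$, then $t:=u_\O u_{\tilde\O}^*$ lies in $\Hom(\theta_{\tilde\O},\theta_\O)\subset\A(\tilde\O)$. Thus $\psi_i=\theta(t)\psi_i^{\tilde\O}\in\B(\tilde\O)$, and $\B(\O)\subset\B(\tilde\O)$. The same argument with $\tilde\O=\O$ shows that the choice of transporter is irrelevant. For $\tilde\O\supset\O_0$ we may take $u_{\tilde\O}=\oneop$, so $\B(\tilde\O)$ is the algebra in Definition \ref{def:Q}$(ii)$. As $\K$ is directed, we obtain for every region $\O$
\begin{equation}\label{eq:faithful}
b\in\B(\O),\quad bw=0\quad\Longrightarrow\quad b=0.
\end{equation}

\emph{Relative locality.} If $a\in\A(\O')$ then $\theta_\O(a)=a$, so $\theta(a)$ commutes with $\psi_i$ by \eqref{eq:fields}. It also commutes with $\theta(\A(\O))$. Therefore the von Neumann algebra $\theta(\A(\O'))'$ contains $\B(\O)$.

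\emph{Conditional expectation.} For $b\in\B(\O)$ and $a\in\A(\O')$, relative locality gives
$$(w^*bw)\,a=w^*b\,\theta(a)w=w^*\theta(a)\,bw=a\,(w^*bw).$$
By Haag duality $w^*bw\in\A(\O)$. So $E$ is a normal unital completely positive map from $\B(\O)$ to $\theta(\A(\O))$. It is $\theta(\A(\O))$-bimodular because $w\in\Hom(\id,\theta)$, hence it is a conditional expectation. It is faithful by \eqref{eq:faithful}, and its formula does not involve $\O$. Moreover,
\begin{equation}\label{eq:state}
\omega(E(b))=(\Omega_0|\,w^*bw\,\Omega_0)=\omega(b).
\end{equation}

\emph{Standardness.} Let $b\in\B(\O)$ and $b\Omega=0$. Then $w^*b^*bw\in\A(\O)$ annihilates the separating vector $\Omega_0$, so $bw=0$ and $b=0$. Thus $\Omega$ is separating for $\B(\O)$. Next, $\theta(\A(\O))\Omega=w\A(\O)\Omega_0$ is dense in $e\Hilb_0$, whatever the region $\O$. The closure of $\B(\O)\Omega$ therefore contains $\psi_i^*e\Hilb_0$, which contains $p_i\Hilb_0$ by \eqref{eq:fields}. Since $\sum_ip_i=\oneop$, the vector $\Omega$ is cyclic.

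\emph{Discreteness.} We have just seen that $e$ is the Jones projection of $\N:=\theta(\A(\O))\subset\M:=\B(\O)$. So $p_i=\psi_i^*e\psi_i$ belongs to $\N'\cap\M_1$. For finite $F\subset I$ put $p_F:=\sum_{i\in F}p_i$. Every $x\in\N'\cap\M_1$ is the ultraweak limit of $xp_F$, and by \eqref{eq:dualweight}
$$\hat E(p_Fx^*xp_F)\le\|x\|^2\hat E(p_F)=\|x\|^2\sum_{i\in F}\psi_i^*\psi_i$$
is bounded.

\emph{Locality.} Let $\O_1,\O_2$ be space-like separated, with transporters $u,v$, and write now $\psi_i:=\theta(u)m_i$ and $\phi_j:=\theta(v)m_j$. By relative locality, $\B(\O_1)$ and $\B(\O_2)$ commute if and only if each $\psi_i$ commutes with each $\phi_j$ and each $\phi_j^*$. Using $m_k\theta(a)=\theta^2(a)m_k$ and \eqref{eq:braiding}, we find
\begin{align}
\psi_i\phi_j-\phi_j\psi_i&=\theta(v\theta(u))\,\big(\theta(\eps)m_im_j-m_jm_i\big),\label{eq:commutator}\\
\phi_j^*\psi_i-\psi_i\phi_j^*&=\theta(u)\,\big(m_j^*\theta(\eps)m_i-m_im_j^*\big)\,\theta(v^*).\notag
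\end{align}
These vanish for all $i,j$ exactly when \eqref{eq:comm} and \eqref{eq:adjcomm} hold, respectively.
\end{proof}

The argument for discreteness is the one in the easy half of \cite[Prop.~5.2]{DeGi18}, and \eqref{eq:commutator} is the usual computation of \cite{LoRe95}, \cite{DeGi18}.

\begin{remark}\label{rmk:same}(\textbf{Comparison with the original construction}).
The net \eqref{eq:defB} is the one constructed in the proof of \cite[Thm.~6.8]{DeGi18}. That proof starts from an algebra $\M\supset\A(\O_0)$ with an isomorphism $\gamma:\M\to\B(\O_0)$ extending $\theta$, and takes the GNS representation of the state $\omega\circ\gamma$. Since $\Omega$ is cyclic for $\B(\O_0)$, this representation can be realized as $(\Hilb_0,\gamma,\Omega)$. The action of $a\in\A$ is then defined there by $m_i^*w\zeta\mapsto m_i^*w\,\theta(a)\zeta$, $\zeta\in\Hilb_0$. This operator is $\theta(a)$, because $m_i^*w$ commutes with $\theta(\A)$. With these identifications, the definition of the local algebras in \cite{DeGi18} becomes \eqref{eq:defB}.
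\end{remark}

%%%
\section{The case of finite-dimensional or central relative commutants}\label{sec:irreducible}
%%%

We now give conditions under which \eqref{eq:adjcomm} follows from \eqref{eq:comm}. They hold for all irreducible extensions and for all finite index extensions, whose relative commutants are finite-dimensional. We use the following classical description of the conditional expectations onto a factor.

\begin{proposition}\label{prop:CD}\emph{\cite[Thm.~5.3]{CoDe75}.}
Let $\N\subset\M$ be von Neumann algebras admitting a normal faithful conditional expectation, with $\N$ a factor. Then restriction to $\N'\cap\M$ is a bijection from the normal faithful conditional expectations of $\M$ onto $\N$ to the normal faithful states of $\N'\cap\M$.
\end{proposition}

\begin{proposition}\label{prop:criterion}
In the setting of Theorem \ref{thm:main}, assume that for each $\O\in\K$ the algebra $\theta(\A(\O))'\cap\B(\O)$ is either finite-dimensional or equal to the center of $\B(\O)$. Then $\{\B\}$ is local if and only if \eqref{eq:comm} holds.
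\end{proposition}

\begin{proof}
Necessity is part of Theorem \ref{thm:main}. Assume \eqref{eq:comm}, and let $\O_1,\O_2,\psi_i,\phi_j$ be as in \eqref{eq:commutator}. Fix $\psi:=\psi_i$ and $b\in\B(\O_2)$. By relative locality, it is enough to show that $y:=b\psi^*-\psi^*b$ vanishes. Choose $\O\supset\O_1\cup\O_2$ and put $\N:=\theta(\A(\O))$, $\M:=\B(\O)$.

Consider the normal completely positive map
$$\Phi:\M\to\N,\qquad\Phi(x):=E\big(\psi^*E(\psi x\psi^*)\psi\big).$$
By \eqref{eq:fields} we have $\psi n=\rho(n)\psi$ and $n\psi^*=\psi^*\rho(n)$ for an endomorphism $\rho$ of $\N$. Hence $\Phi$ is $\N$-bimodular, and so it is scalar valued on $\N'\cap\M$. On this subalgebra $\Phi\le\lambda E$ for some $\lambda>0$. In the finite-dimensional case this holds because $E$ is faithful. In the central case it holds with $\lambda=\|\psi\|^4$, because $\psi z\psi^*\le\|\psi\|^2z$ for central $z\ge0$.

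Thus $(\lambda+1)E-\Phi$ is a normal faithful positive functional on $\N'\cap\M$. By surjectivity in Proposition \ref{prop:CD}, it extends to a positive multiple $G$ of a normal faithful conditional expectation. Now $(G+\Phi)/(\lambda+1)$ is a normal faithful conditional expectation which agrees with $E$ on $\N'\cap\M$, so it equals $E$ by injectivity. Therefore
\begin{equation}\label{eq:domination}
\Phi(x)\le(\lambda+1)E(x)\quad\text{for all positive }x\in\M.
\end{equation}

For finite $F\subset I$, let $c_F:=b-\sum_{j\in F}\phi_j^*E(\phi_jb)$. By \eqref{eq:fields} we have $c_Fw=(\oneop-p_F)bw$, so $E(c_F^*c_F)$ decreases to $0$. The field $\psi^*$ commutes with $\phi_j^*$ by \eqref{eq:commutator}, and with $E(\phi_jb)\in\theta(\A(\O_2))$ by relative locality. Hence $y=c_F\psi^*-\psi^*c_F$, and
$$y^*y\le2\,\psi c_F^*c_F\psi^*+2\|\psi\|^2c_F^*c_F.$$
Applying the positive functional $\omega(\psi^*E(\cdot)\psi)$ and using \eqref{eq:state}, we get
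$$\omega\big(\psi^*E(y^*y)\psi\big)\le2\,\omega\big(\Phi(c_F^*c_F)\big)+2\|\psi\|^2\,\omega\big(\psi^*E(c_F^*c_F)\psi\big).$$
Both terms on the right tend to $0$, the first by \eqref{eq:domination}. As $\omega$ is faithful, $E(y^*y)\psi=0$. Multiplying on the right by $\psi^*$ and applying $E$ gives $E(y^*y)q=0$, where $q:=E(\psi\psi^*)\in\theta(\A(\O_1))$.

Finally, $\psi^*w$ is a partial isometry with range projection $p_i$. So $\psi^*qw=p_i\psi^*w=\psi^*w$, and $\psi^*q=\psi^*$ by \eqref{eq:faithful}. Since $q$ commutes with $b$, it follows that $yq=y$. Thus $E(y^*y)=E(y^*y)q=0$, and $y=0$.
\end{proof}

\begin{remark}\label{rmk:sharp}
For strongly additive nets on the line the extra hypothesis is necessary for locality. Indeed, let $z\in\theta(\A(\O))'\cap\B(\O)$. By relative locality, strong additivity and local normality of $\theta$, it commutes with all of $\theta(\A)$. If $\{\B\}$ is local, it also commutes with $\B(\O_1)$ for $\O_1\subset\O'$. Since $\psi_i^\O=\theta(u_\O u_{\O_1}^*)\psi_i^{\O_1}$, the element $z$ is central in $\B(\O)$.
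\end{remark}

%%%
\section{An example with the backward shift}\label{sec:example}
%%%

Here we show that \eqref{eq:comm} does not imply locality in general. The extension will be obtained by tensoring $\{\A\}$ with a fixed noncommutative algebra which has an orthonormal basis of commuting elements. Such a basis comes from the abundance of cyclic vectors for backward shifts, cf.\ \cite{Rol69}; the Baire category argument below is the standard one in that subject.

\begin{lemma}\label{lem:shift}
There are a von Neumann algebra $\cP$ on a Hilbert space $\cL$, a separating unit vector $\xi_0$ for $\cP$, and pairwise commuting elements $d_0=\oneop,d_1,d_2,\ldots$ of $\cP$, such that the vectors $\xi_k:=d_k\xi_0$ form an orthonormal basis of $\cL$ and $d_1$ is not a normal operator.
\end{lemma}

\begin{proof}
Let $S$ be the unilateral shift on $\ell^2$. Put $\cL:=\ell^2\otimes\ell^2$, $\cP:=B(\ell^2)\otimes\oneop$ and $T:=S^*\otimes\oneop$. For $\eta\in\cL$ and $r>0$, consider the open set of all $\xi\in\cL$ such that $\|f(T)\xi-\eta\|<r$ for some polynomial $f$. If $T^n\zeta=0$ and $\delta>0$, this set contains $\xi=\zeta+\delta T^{*n}\eta$, because $T^n\xi=\delta\eta$. As $\bigcup_n\ker T^n$ is dense and $\delta$ is arbitrary, the set is dense. By Baire's theorem, the cyclic vectors of the operator $T$ form a dense $G_\delta$.

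The same holds for $\oneop\otimes S^*\in\cP'$, so some unit vector $\xi_0$ is cyclic for both operators. It is cyclic for $\cP'$, hence separating for $\cP$. The vectors $T^k\xi_0$ span a dense subspace of an infinite-dimensional space, so no nonzero polynomial in $T$ annihilates $\xi_0$. The Gram-Schmidt procedure turns them into an orthonormal basis $d_k\xi_0$, where $d_k$ is a polynomial in $T$ of degree $k$ and $d_0=\oneop$. Since $T$ is not normal, neither is $d_1$.
\end{proof}

\begin{proposition}\label{prop:example}
Every net $\{\A\}$ as in Section \ref{sec:nets} has a unital generalized net Q-system of intertwiners which satisfies \eqref{eq:comm} and whose extension $\{\B\}$ is not local.
\end{proposition}

\begin{proof}
In each infinite factor $\A(\O)$ choose isometries $s_k^\O$, $k\ge0$, with orthogonal ranges adding up to $\oneop$. Fix $\O_0$ and write $w_k:=s_k^{\O_0}$. In the notation of Lemma \ref{lem:shift}, let $W:\Hilb_0\otimes\cL\to\Hilb_0$ be the unitary given by $W(\zeta\otimes\xi_k)=w_k\zeta$. Define
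$$\theta(a):=W(a\otimes\oneop)W^*=\sum_kw_kaw_k^*,\qquad w:=w_0,\qquad m_k:=W(w_k\otimes d_k^*)W^*.$$
Then $\theta$ is a DHR endomorphism localized in $\O_0$, with transporters $u_\O=\sum_ks_k^\O w_k^*$. From $w_k\in\Hom(\id,\theta)$ we get $m_k\in\Hom(\theta,\theta^2)$.

For $\zeta\in\Hilb_0$ we have $m_k^*w\zeta=W(w_k^*\zeta\otimes d_k\xi_0)=w_kw_k^*\zeta$. So $w^*m_k=w_kw_k^*=p_k$, which gives Definition \ref{def:Q}$(i)$. Unitality follows, since also $m_0=\theta(w)$ and $\theta(w^*)m_k=W(w_0^*w_k\otimes d_k^*)W^*=\delta_{k,0}\oneop$. The algebra in Definition \ref{def:Q}$(ii)$ is contained in $W(\A(\O)\,\bar\otimes\,\cP)W^*$, for which $w\Omega_0=W(\Omega_0\otimes\xi_0)$ is separating. So $(ii)$ holds too.

The charged fields are
$$\psi_k^\O=W(s_k^\O\otimes d_k^*)W^*.$$
They commute at space-like distance, because $\{\A\}$ is local and the $d_k$ commute. By \eqref{eq:commutator}, equation \eqref{eq:comm} holds. On the other hand, the operator $\theta(s_1^\O)^*\psi_1^\O=W(\oneop\otimes d_1^*)W^*$ and its adjoint belong to $\B(\O)$ for every $\O$, and they do not commute with each other. Hence $\{\B\}$ is not local.
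\end{proof}

By Remark \ref{rmk:same}, this is a counterexample to the sufficiency of \eqref{eq:comm} in \cite[Thm.~6.8]{DeGi18}.

%%%
\section{Conclusions}
%%%

Once the observables are represented through $\theta$, the vacuum Hilbert space of $\{\A\}$ carries the whole extended net, and each hypothesis has a visible role. The intertwining property gives relative locality, and Haag duality turns relative locality into the conditional expectation. The two conditions of Definition \ref{def:Q} make $w\Omega_0$ cyclic and separating, respectively, and the projections $p_i$ witness discreteness.

Locality is equivalent to the pair of equations \eqref{eq:comm}, \eqref{eq:adjcomm}. The second can be dropped for irreducible and for finite index extensions, but not in general. For strongly additive nets on the line, Proposition \ref{prop:criterion} and Remark \ref{rmk:sharp} identify what it adds to the first: the extension is local if and only if \eqref{eq:comm} holds and the relative commutants are central.

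\end{document}
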